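# A short proof that $\mathbf{AP}^{[d]}=\mathbf{RP}^{[d]}$ in every minimal system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner, Huang, Shao and Ye proved that, in certain uniquely ergodic minimal distal systems, the regionally proximal relation of order $d$ equals its analogue along arithmetic progressions. We prove this for all minimal distal systems directly from the definitions, using only that the enveloping semigroup of a distal action is a group. A small modification removes distality altogether. We also show that any system with trivial $\mathbf{AP}^{[d]}$ is distal and is a disjoint union of minimal $d$-step pro-nilsystems.

## 1. Introduction

A *system* $(X,T)$ is a homeomorphism $T$ of a compact metric space $(X,\rho)$. Write $\Delta$ for the diagonal of $X^2$ and $[d]=\{1,\dots,d\}$, with $[0]=\emptyset$. For integers $n_1,\dots,n_d$ and $A\subseteq[d]$, put $n_A=\sum_{i\in A}n_i$.

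A pair $(x,y)$ belongs to $\mathbf{RP}^{[d]}$ if for every $\delta>0$ there are $x',y'\in X$ and $n_1,\dots,n_d\in\mathbb Z$ with

$$
\rho(x,x')<\delta,\qquad \rho(y,y')<\delta,\qquad \rho(T^{n_A}x',T^{n_A}y')<\delta\quad(\emptyset\ne A\subseteq[d]). \tag{1}
$$

It belongs to $\mathbf{AP}^{[d]}$ if one can always take $n_1=\dots=n_d$, so that the times are $n,2n,\dots,dn$. These relations were introduced in [HKM] and [GHSY] respectively. Clearly $\mathbf{AP}^{[d]}\subseteq\mathbf{RP}^{[d]}$. For $d=\infty$, each relation is defined as the intersection over all finite $d$.

### Previous results

* Glasner, Huang, Shao and Ye [GHSY, Theorem 5.9] proved $\mathbf{AP}^{[d]}=\mathbf{RP}^{[d]}$ for uniquely ergodic minimal distal systems whose measurable and topological pro-nilfactors agree. This includes minimal $\infty$-step pro-nilsystems. Their proof uses the Host–Kra structure theorem, Furstenberg's multiple recurrence theorem, and relatively invariant measures built along the Furstenberg tower of a distal extension. They conjectured the equality for all minimal distal systems.
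* Glasner, Huang, Shao, Weiss and Ye [GHSWY, Theorem F] proved the conjecture. More generally, they proved the equality for minimal systems that are open extensions of their maximal distal factor. They deduce it from their theorem on topological characteristic factors. That theorem uses the description of $\mathbf{RP}^{[d]}$ by sets of multiple recurrence [HSY], which rests on ergodic structure theory.
* Álvarez [Al] proved that in any minimal system the two relations contain the same minimal points of $X\times X$. His result holds for actions of finitely generated abelian groups. His proof also goes through recurrence sets and topological characteristic factors.

### What is new

**Theorem 1.** *For every minimal system and every $d\ge1$, $\mathbf{AP}^{[d]}=\mathbf{RP}^{[d]}$.*

Section 2 proves the distal case, which already contains [GHSY, Theorem 5.9] in full. Section 3 removes distality. Neither section uses measures, nilmanifolds, structure theorems, multiple recurrence, or any earlier result on the two relations.

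To my knowledge, Theorem 1 is new in this generality. In minimal systems, $\mathbf{RP}^{[d]}$ is an equivalence relation, contains all proximal pairs, and is mapped onto $\mathbf{RP}^{[d]}$ by factor maps [SY]. So the same holds for $\mathbf{AP}^{[d]}$, which answers Questions 1, 2 and 3 of [GHSY] affirmatively.

The other principal theorem of [GHSY], Theorem 4.5, says that if $\mathbf{AP}^{[d]}=\Delta$, then every ergodic measure gives a system measurably isomorphic to a $d$-step pro-nilsystem. Section 4 deduces a stronger, topological statement from Theorem 1. It also gives a short direct proof of the measurable statement.

**Theorem 2.** *Let $d\in\mathbb N\cup\{\infty\}$, and let $(X,T)$ be any system with $\mathbf{AP}^{[d]}=\Delta$. Then $X$ is distal, and every orbit closure is a minimal $d$-step pro-nilsystem. In particular, every ergodic measure is the unique invariant measure of such a subsystem, and $X$ has zero entropy.*

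For minimal $X$, Theorem 2 also follows from the results of [Al].

### Idea and sources

We spread a cube of times along a progression so that its $j$-th direction collapses at position $j$. Taking a quotient in that direction then makes two progressions agree at position $j$.

The change of variables is the familiar one from the Cauchy–Schwarz proof of the generalized von Neumann inequality (see [GT]). The usefulness of progressions that vanish at a prescribed position is stressed in [GHSWY], where the rounding in Step 1 below also appears. Compact semigroups of progressions go back to [FK] and [G].

## 2. The distal case

The *enveloping semigroup* of a group of homeomorphisms of a compact space is its closure in the topology of pointwise convergence. It is a compact semigroup under composition. We use one theorem of Ellis: **the enveloping semigroup of a distal action is a group** [Au, Chapter 5].

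Let $E\subseteq X^X$ be the enveloping semigroup of $(X,T)$. Let $H$ be the closure in $E^{d+1}\times E^{d+1}$ of the set of pairs

$$
\big((T^{a+jn})_{j=0}^d,\ (T^{b+jn})_{j=0}^d\big),\qquad a,b,n\in\mathbb Z. \tag{2}
$$

We write its elements as $(p,q)$, where $p=(p_0,\dots,p_d)$ and $q=(q_0,\dots,q_d)$, and multiply coordinatewise. Thus $H$ is the enveloping semigroup of the action of $\mathbb Z^3$ on $X^{2d+2}$ given by (2). If $X$ is distal, so is this action, and then $H$ is a group.

In any system, $H$ has the following two properties.

* **(H1)** If $(p,q)\in H$, then $(p,p)\in H$.
* **(H2)** If $(p,q)\in H$, $z\in X$, and $p_jz=q_jz$ for $1\le j\le d$, then $(p_0z,q_0z)\in\mathbf{AP}^{[d]}$.

Property (H1) holds for the pairs (2) and passes to limits. For (H2), choose $a,b,n$ so that $T^{a+jn}z$ and $T^{b+jn}z$ are within $\delta/2$ of $p_jz$ and $q_jz$ respectively, for $0\le j\le d$. Then take $x'=T^az$ and $y'=T^bz$.

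Now let $X$ be minimal, let $(x,y)\in\mathbf{RP}^{[d]}$, and fix a base point $z\in X$. For $0\le k\le d$, a **$k$-family** is a collection of elements $(p^A,q^A)\in H$, indexed by $A\subseteq[k]$, such that:

* **(a)** $p^\emptyset_0z=x$, $\ q^\emptyset_0z=y$, and $p^A_0z=q^A_0z$ for $A\neq\emptyset$;
* **(b)** for $1\le j\le k$, neither $p^A_j$ nor $q^A_j$ changes when $j$ is added to $A$;
* **(c)** for $k<j\le d$, we have $p^A_j=q^A_j$ for all $A$.

By (H2), the existence of a $0$-family implies $(x,y)\in\mathbf{AP}^{[d]}$. So the following two steps prove Theorem 1 for distal systems.

**Step 1. In any minimal system there is a $d$-family.**

Given $\delta>0$, we can satisfy (1) with $n_i=im_i$ for integers $m_i$. Indeed, rounding each $n_i$ up to a multiple of $i$ increases each $n_A$ by at most $d^2$. Since $T,\dots,T^{d^2}$ are uniformly continuous, it suffices to start from a small enough $\delta'<\delta$.

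The conditions (1) are open in $(x',y')$, and the orbit of $z$ is dense. So we may also take $x'=T^az$ and $y'=T^bz$. Put

$$
L_A(j)=\sum_{i\in A}(i-j)\,m_i .
$$

This is an affine function of $j$ with integer coefficients, so

$$
\big((T^{a+L_A(j)})_{j=0}^d,\ (T^{b+L_A(j)})_{j=0}^d\big)\in H\qquad(A\subseteq[d]).
$$

This collection satisfies (b), because $L_{A\cup\{j\}}(j)=L_A(j)$. It satisfies (a) up to an error $\delta$, because $L_A(0)=n_A$. Condition (c) is empty. Hence any cluster point of these collections in the compact space $H^{2^d}$, as $\delta\to0$, is a $d$-family.

**Step 2. If $X$ is distal and $k\geq1$, a $k$-family gives a $(k-1)$-family.**

For $A\subseteq[k-1]$, write $B=A\cup\{k\}$. Keep $p^A$, and replace $q^A$ by

$$
\tilde q^A=q^A\,(q^B)^{-1}\,p^B .
$$

By (H1), the new pair

$$
(p^A,\tilde q^A)=(p^A,q^A)\,(p^B,q^B)^{-1}\,(p^B,p^B)
$$

lies in the group $H$. We check each coordinate $j$.

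* For $j=0$: since $B\ne\emptyset$, we have $p^B_0z=q^B_0z$. So $\tilde q^A_0z=q^A_0z$, and (a) persists.
* For $1\le j<k$: none of the three factors of $\tilde q^A_j$ changes when $j$ is added to $A$. So (b) persists.
* For $j=k$: by (b), $q^A_k=q^B_k$, so $\tilde q^A_k=p^B_k=p^A_k$.
* For $j>k$: by (c), $q^B_j=p^B_j$, so $\tilde q^A_j=q^A_j=p^A_j$.

The last two items give (c) for $k-1$. This completes the proof in the distal case. $\blacksquare$

## 3. All minimal systems

Without distality, $H$ need not be a group. Step 2 only needs division on the right, and this is available inside a minimal left ideal.

We use the following textbook facts [Au, Chapters 3 and 6]:

* Right multiplication by a fixed element of $E$ is continuous.
* $E$ has a minimal left ideal $I$, and $I$ is closed.
* Every nonempty closed subsemigroup of a finite power of $E$ contains an idempotent (the Ellis–Numakura lemma).

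Fix such an $I$ and an element $u\in I$. Let $S$ be the closed subsemigroup of $H$ consisting of the elements with all coordinates in $I$. It satisfies $HS\subseteq S$. It contains the element $\mathbf u$ whose coordinates all equal $u$: in (2), take $n=0$ and $a=b$, and let $T^a\to u$.

**Lemma.**

1. *If $f,f',q\in I$ and $fq=f'q$, then $f=f'$.*
2. *$Sh=S$ for every $h\in S$.*
3. *For each $k\in[d]$ there is $t\in E^{d+1}$ with $(t,t)\in H$, $t_0=\mathrm{id}$ and $t_k\in I$.*

*Proof.* If $e\in I$ is idempotent, then $Ie=I$ by minimality, so $fe=f$ for all $f\in I$.

(1) The closed semigroup $Iq$ contains an idempotent $rq$ with $r\in I$. Then $qrq=q$, so $qr\in I$ is also idempotent. Hence $f=fqr=f'qr=f'$.

(2) The closed semigroup $Sh$ contains an idempotent $rh$ with $r\in S$. Its coordinates are idempotents of $I$, so every $f\in S$ equals $(fr)h$.

(3) The closures of the sets $\{T^{l+kn}:n\in\mathbb Z\}$, for $0\le l<k$, cover $E$. So for some $l$, the element $T^{-l}u\in I$ is the limit of a net $T^{kn_\lambda}$. Let $t$ be a cluster point of $(T^{jn_\lambda})_{j=0}^d$. $\square$

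**Proof of Theorem 1.** Let $(x,y)\in\mathbf{RP}^{[d]}$ and $z\in X$. Apply Step 1 with base point $uz$, and multiply every member on the right by $\mathbf u$. This gives a $d$-family contained in $S$, with base point $z$. As before, it suffices to turn a $k$-family in $S$ into a $(k-1)$-family in $S$.

Fix $t$ as in part 3 of the Lemma. For $A\subseteq[k-1]$ and $B=A\cup\{k\}$, part 2 gives $(\alpha,\beta)\in S$, depending on $A$, with

$$
(\alpha p^B,\ \beta q^B)=(tp^A,\ tq^A).
$$

Define

$$
(\tilde p^A,\tilde q^A)=(\alpha,\beta)\,(p^B,p^B)=(tp^A,\ \beta p^B).
$$

This pair lies in $S$ by (H1). We make the same four checks.

* For $j=0$: since $t_0=\mathrm{id}$, we have $\tilde p^A_0=p^A_0$ and $\tilde q^A_0z=\beta_0p^B_0z=\beta_0q^B_0z=q^A_0z$. So (a) persists.
* For $1\le j<k$: by part 1, $\beta_j$ is the only solution in $I$ of $\beta_jq^B_j=t_jq^A_j$. None of $p^A_j,q^A_j,p^B_j,q^B_j$ changes when $j$ is added to $A$. Hence neither do $\beta_j$, $\tilde p^A_j$ and $\tilde q^A_j$. So (b) persists.
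* For $j=k$: by (b), $\beta_kq^B_k=t_kq^A_k=t_kq^B_k$. Since $t_k\in I$, part 1 gives $\beta_k=t_k$. So $\tilde q^A_k=t_kp^B_k=t_kp^A_k=\tilde p^A_k$.
* For $j>k$: by (c), $\tilde q^A_j=\beta_jq^B_j=t_jq^A_j=t_jp^A_j=\tilde p^A_j$.

After $d$ steps we have a $0$-family, and (H2) gives $(x,y)\in\mathbf{AP}^{[d]}$. $\blacksquare$

## 4. Systems with trivial $\mathbf{AP}^{[d]}$

For finite $d$, a *$d$-step pro-nilsystem* is an inverse limit of $d$-step nilsystems. To obtain nilmanifolds we must, like [GHSY], quote a structure theorem. We use that of Host, Kra and Maass [HKM]: *a minimal distal system with $\mathbf{RP}^{[d]}=\Delta$ is a $d$-step pro-nilsystem.*

A minimal *$\infty$-step pro-nilsystem* is by definition a minimal system with $\mathbf{RP}^{[\infty]}=\Delta$. Such a system is an inverse limit of minimal nilsystems, and all minimal pro-nilsystems are uniquely ergodic [DDMSY].

Recall also that $(x,y)$ is proximal if and only if $px=py$ for some $p\in E$.

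**Proof of Theorem 2.** Let $Y\subseteq X$ be a minimal subsystem. By Theorem 1,

$$
\mathbf{RP}^{[d]}(Y)=\mathbf{AP}^{[d]}(Y)\subseteq\mathbf{AP}^{[d]}(X)=\Delta .
$$

Every proximal pair $(x,y)$ in $Y$ belongs to $\mathbf{RP}^{[m]}(Y)$ for all finite $m$. Indeed, the set $\{n:\rho(T^nx,T^ny)<\delta\}$ contains arbitrarily long intervals, so we can choose $n_1,\dots,n_m$ successively with all nonempty subsums in it. Hence $Y$ is distal, and it is a $d$-step pro-nilsystem.

Next we show that $X$ itself is distal. Let $e\in E$ be an idempotent, let $x\in X$, and let $m\in\mathbb N$. Form $H$ with $m$ in place of $d$.

Choose a minimal point $(z_1,\dots,z_m)$ in the orbit closure of $(x,\dots,x)$ under $T\times T^2\times\dots\times T^m$. By compactness there is $(t,t)\in H$ with $t_0=\mathrm{id}$ and $t_jx=z_j$ for $1\le j\le m$.

Each $z_j$ is uniformly recurrent under $T^j$, hence under $T$. So its orbit closure is minimal, and therefore distal. The point $ez_j$ lies in this orbit closure and is proximal to $z_j$, since $e(ez_j)=ez_j$. Thus $ez_j=z_j$.

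Taking $a=n=0$ and $T^b\to e$ in (2) shows that $((\mathrm{id})_j,(e)_j)\in H$. Multiplying by $(t,t)$ gives $((t_j)_j,(et_j)_j)\in H$. Now (H2), applied at the point $x$, gives $(x,ex)\in\mathbf{AP}^{[m]}$. As $m$ was arbitrary, $ex=x$.

So the identity is the only idempotent of $E$. For each $p\in E$ the closed semigroup $Ep$ contains an idempotent, so $p$ has a left inverse and is injective. Hence $X$ is distal.

In a distal system every orbit closure is minimal, so the first paragraph applies to every orbit closure. In particular it applies to the support of an ergodic measure, which is the orbit closure of almost every point. Finally, distal systems have zero entropy [P]. $\blacksquare$

### A direct proof of the measurable statement

If one wants only [GHSY, Theorem 4.5], the following independent argument suffices. Like the original, it uses the Host–Kra factors, but it does not use Furstenberg's multiple recurrence theorem.

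Let $\mu$ be ergodic. Its Host–Kra factors $\mathcal Z_1\subseteq\mathcal Z_2\subseteq\cdots$ have two properties. First, $\mathcal Z_m$ is measurably an $m$-step pro-nilsystem [HK]. Second, if $g,f_1,\dots,f_m$ are bounded and $\mathbb E(g\mid\mathcal Z_m)=0$, then [BHK, Section 4]

$$
\frac1N\sum_{n=1}^N\Big|\int g\prod_{j=1}^m f_j\circ T^{jn}\,d\mu\Big|\longrightarrow0. \tag{3}
$$

Put $\mathcal Z_\infty=\bigvee_m\mathcal Z_m$. Assuming $\mathbf{AP}^{[d]}=\Delta$, we must show that every bounded $g$ with $\mathbb E(g\mid\mathcal Z_d)=0$ vanishes.

Let $\varepsilon>0$. There are $\delta>0$ and a finite $m\le d$ such that, for all $x,y,n$,

$$
\max_{1\le j\le m}\rho(T^{jn}x,T^{jn}y)<\delta\quad\Longrightarrow\quad\rho(x,y)<\varepsilon .
$$

Otherwise a limit of counterexamples would be an off-diagonal pair in $\mathbf{AP}^{[d]}$.

Take a finite Borel partition $\mathcal P$ into sets of diameter less than $\delta$. For every $n$, the atoms of $\bigvee_{j=1}^mT^{-jn}\mathcal P$ have diameter at most $\varepsilon$. Let $f$ be continuous, with modulus of continuity $\omega$. Approximating $f$ by a constant on each atom gives

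$$
\Big|\int fg\,d\mu\Big|\le\omega(\varepsilon)\|g\|_1+\|f\|_\infty\sum_{P_1,\dots,P_m\in\mathcal P}\Big|\int g\prod_{j=1}^m1_{P_j}\circ T^{jn}\,d\mu\Big| .
$$

Average over $n$, apply (3), and then let $\varepsilon\to0$. We get $\int fg\,d\mu=0$ for every continuous $f$, so $g=0$. $\blacksquare$
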